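\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
\newcommand{\ee}{\mathrm e}
\newcommand{\KL}{\operatorname{KL}}

\title{Partial sums of trace functions modulo ideals of large norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamzouri--Zaharescu and Perret-Gentil proved that partial sums of characters and of other trace functions on $\F_q$ are equidistributed modulo an ideal of norm $N$, in ranges where $N\le\log q$. We prove equidistribution in total variation for $\log N=o((\log p)^{1/3})$, for all multiplicative characters of $\F_p$ and all ideals. For characters of large order, and for Kloosterman sums in large enough characteristic, we reach $\log N=o((\log q)^{1/2})$. For characters of order $2$, $3$, $4$ or $6$, we treat almost all prime ideals of norm up to a power of $q$. Over extensions of large fixed degree, this gives the optimal exponent.
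\end{abstract}

\maketitle

\section{Introduction}

Let $\chi_p$ be the Legendre symbol modulo an odd prime $p$. The path $k\mapsto\sum_{j\le k}\chi_p(j)$, for $1\le k\le p$, resembles a simple random walk and has width $p^{1/2+o(1)}$. One therefore expects its values to be equidistributed modulo any $m\le p^{1/2-\varepsilon}$. A similar question arises for other trace functions with values in cyclotomic integers, with an ideal in place of $m$.

\subsection{Reductions of partial sums}

Let $\Phi(a)$ be the proportion of partial sums lying in the class $a$. For the Legendre symbol and $m\ll(\log p)^{1/4}$, Lamzouri and Zaharescu \cite{LZ} proved that
\[\sum_{a\bmod m}\Big(\Phi(a)-\frac1m\Big)^2\ll\frac{m^2}{\log p}.\]
Mak and Zaharescu \cite{MZ} obtained analogues for points of curves in moving rectangles.

Perret-Gentil \cite{PG} developed a general theory for reductions of trace functions modulo a prime ideal $\lf$ of norm $N$. For a character of order $d>N^\delta$ satisfying a condition on subfields, he obtained
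\[\Phi(a)=\frac1N+O\Big(\Big(\frac{\log d}{\log p}\Big)^{1/2}\Big),\]
with a variant over $\F_q$ for hyper-Kloosterman sums \cite[\S1.5.2]{PG}. He also treated translates of sets of size $O(\log q/\log N)$ \cite[\S6]{PG}, and left open the case of boxes \cite[\S7.3.2]{PG}.

These estimates for partial sums give $\Phi(a)\sim1/N$ only if $N<(\log q)^{1/2}$. The variance bounds behind them give equidistribution in total variation only if $N<\log q$. Our aim is to go beyond logarithmic moduli.

\subsection{Notation}

Let $q=p^e$. We fix an $\F_p$-basis $\omega_1,\dots,\omega_e$ of $\F_q$, with $\omega_1=1$ if $e=1$, and use coordinates $x_i\in\{1,\dots,p\}$. For a function $t$ on $\F_q$ with values in an abelian group, we consider
\begin{align*}
S_t(x)&=\sum_{j=1}^{x_1}t(j,x_2,\dots,x_e)&&\text{(partial intervals)},\\
S_{t,L}(x)&=\sum_{j=1}^{L}t(x+j\omega_1)&&\text{(shifted intervals)},\\
S_t^\square(x)&=\sum_{y_1\le x_1,\dots,y_e\le x_e}t(y)&&\text{(boxes)}.
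\end{align*}
Throughout, $x$ is uniform in $\F_q$. If $S$ takes values in a group $A$ of order $N\ge2$, we put $\Phi(a)=P(S(x)=a)$ and
\[\Delta(S)=\sum_{a\in A}\frac{(\Phi(a)-1/N)^2}{\Phi(a)+1/N},\qquad \KL(S)=\sum_{a\in A}\Phi(a)\log(N\Phi(a)).\]
We have the standard inequalities
\begin{equation}\label{eq:dist}
\Delta\le\sum_{a\in A}\Big|\Phi(a)-\frac1N\Big|\le\sqrt{2\min(\Delta,\KL)}.
\end{equation}
Thus $\Delta\to0$ is equivalent to equidistribution in total variation.

Let $\chi$ be a character of $\F_q^\times$ of order $d\ge2$, with $\chi(0)=\chi(\infty)=0$. Let $f\in\F_q(X)^\times$ have at most $D$ distinct zeros and poles in $\overline\F_q$. We call $t=\chi\circ f:\F_q\to\Z[\zeta_d]$ \emph{admissible} if no prime factor of $d$ divides the orders of all these zeros and poles. This holds for instance when $f$ is a nonconstant squarefree polynomial. Implied constants may depend on $D$, but not on $d$.

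\subsection{Overview of the results}

\subsubsection{Multiplicative characters modulo every ideal}

The first result assumes no relation between the order and the modulus, and the ideal need not be prime.

\begin{theorem}[Multiplicative characters]\label{thm:all}
Let $t=\chi\circ f$ be admissible on $\F_p$, let $\mf$ be an ideal of $\Z[\zeta_d]$ of norm $N\ge2$, and put $\Lambda=\log(N\log p)$. Then
\[\Delta(S_t\bmod\mf)\ll\frac{\Lambda^2\log N}{\log p}.\]
In particular, $S_t$ is equidistributed modulo $\mf$ when $\log N=o((\log p)^{1/3})$. The same bound holds for $S_{t,L}$ if $\mf$ is coprime to $1-\zeta_d$ and $2N^4\log p\le L\le p/2$.
\end{theorem}

In the setting of \cite{LZ}, we can also control each residue class.

\begin{theorem}[Legendre symbol]\label{thm:each}
Suppose in Theorem \ref{thm:all} that $d=2$ and $\mf=m\Z$. There is $c=c(D)>0$ such that, if $\Lambda^9\le c\log p$, then for every $a\in\Z/m$,
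\[\frac{|\{1\le k\le p:S_t(k)\equiv a\}|}{p}=\frac1m\bigg(1+O\Big(\Big(\frac{\Lambda^9}{\log p}\Big)^{1/4}\Big)\bigg).\]
\end{theorem}

\subsubsection{Moduli of polynomial size}

If a few moduli are discarded, the range becomes a power of $q$. At the top of this range, the error is smaller than any power of $1/\log q$.

\begin{theorem}[Almost all prime ideals]\label{thm:almost}
Let $d\in\{2,3,4,6\}$, let $n=\varphi(d)$, and let $t=\chi\circ f$ be admissible on $\F_q$. For every $\varepsilon\in(0,1/2)$ there is $c=c(\varepsilon)>0$ such that, for $2\le M\le q^c$,
\[\Delta(S_t\bmod\lf)\ll_\varepsilon\exp\big(-c\sqrt{\log M}\big)\]
for all but $O_\varepsilon\big(M^\varepsilon(1+M^2p^{-n/2})\big)$ prime ideals $\lf$ of $\Z[\zeta_d]$ of norm at most $M$.
\end{theorem}

For example, the partial sums of $\chi_p$ are equidistributed modulo all but $O(M^\varepsilon)$ primes $\ell\le M=p^c$, for $c$ small enough.

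If $e\ge1/c$, the theorem covers almost all prime ideals of norm up to $p^{n/2-2\varepsilon}$. The exponent $n/2$ is optimal (Remark \ref{rem:optimal}).

\subsubsection{Kloosterman sums, long intervals and boxes}

The last result concerns the \emph{mixing} functions of Definition \ref{def:mixing}. These include the main examples of \cite{PG}: characters of large order, hyper-Kloosterman sums, and point counts on families of hyperelliptic curves.

\begin{theorem}[Mixing trace functions]\label{thm:mixing}
Let $t:\F_q\to\F_\lf$ be mixing, and let $N=|\F_\lf|$. Then:
\begin{enumerate}
\item $\displaystyle\KL(S_t)\ll\frac{(\log N)^2}{\log q}+\frac{\log N}{\sqrt p}$;
\item $\displaystyle\KL(S_{t,L})\ll\frac{(\log N)^2}{\log q}$ for $\log q\le L\le p/2$;
\item $\displaystyle\KL(S_t^\square)\ll_e\Big(\frac{\log(N\log q)}{\log q}\Big)^{1/e}\log N$.
\end{enumerate}
The implied constants depend on those in Definition \ref{def:mixing}.
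\end{theorem}

For Kloosterman sums one has $N>p$, so the condition $N<\log q$ forces $e>p/\log p$. If $N\le p^{O(1)}$, part (1) needs only $p\to\infty$ and $e/\log p\to\infty$.

Part (3) answers the question on boxes, in every fixed degree $e$, for characters and hyperelliptic families. It gives nothing for Kloosterman sums.

\subsection{Methods and limitations}

As in \cite{LZ,PG}, we compare the increments of $S$ in a window with a random walk. In those papers the increments must be almost independent, so the window has length $O(\log q)$ and meets few residue classes.

For Theorems \ref{thm:all} and \ref{thm:each}, we take a window of length polynomial in $N$ and insert independent extra steps at a small rate $\rho$. No automaton with few states can distinguish the result from a random walk. This is the ``bounded independence plus noise'' principle of Haramaty, Lee and Viola \cite{HLV}, and our proof of it adapts the one of Forbes and Kelley \cite{FK}. On the other hand, the law of $S(x+h)$ does not depend on $h$, so the law of the perturbed path evolves only at speed $\rho$. An exponential martingale, in the manner of Donsker and Varadhan \cite{DV}, shows that these two facts force $\Phi$ to be nearly uniform.

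Theorem \ref{thm:almost} combines the large sieve with a bound for the level sets of the path. That bound uses moments, as in \cite{DE}, and a count scale by scale, in the spirit of \cite{HS}. Theorem \ref{thm:mixing} combines entropy with translation invariance; compare \cite{Tao}.

We do not prove the full expectation stated at the beginning. Over $\F_p$, we reach polynomial moduli only with exceptions and with a small exponent $c$. For a fixed modulus, we do not improve on the rate $(\log p)^{-1/2}$.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:setup} collects the arithmetic inputs.
\item Section \ref{sec:model} introduces the perturbed walk, and Section \ref{sec:accuracy} compares it with a random walk.
\item Section \ref{sec:comp} contains computations of means and variances.
\item Section \ref{sec:all} proves Theorems \ref{thm:all} and \ref{thm:each}.
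\item Sections \ref{sec:almost} and \ref{sec:mixing}, which rely only on Section \ref{sec:setup}, prove Theorems \ref{thm:almost} and \ref{thm:mixing}.
\end{itemize}

\section{Technical setup and examples}\label{sec:setup}

\subsection{Shifts of multiplicative characters}

A random element $Y$ of a finite abelian group is \emph{$\epsilon$-biased} if $|\E\gamma(Y)|\le\epsilon$ for every nontrivial character $\gamma$. For a function $\nu$ on an abelian group, we write $\widehat\nu(\psi)=\sum_a\nu(a)\psi(a)$.

We call $B\subset\F_q$ \emph{narrow} if, in some $\F_p$-basis, each coordinate projection of $B$ lies in a set of at most $p/D$ consecutive residues.

\begin{example}\label{ex:narrow}
If $1\le T\le p/(16D^2)$, then $\{j\omega_1,(L+j)\omega_1:1\le j\le T\}$ is narrow for every $L$. Indeed, Dirichlet's theorem gives $1\le k\le8D$ with $\|kL/p\|\le1/(8D)$. After replacing $\omega_1$ by $\omega_1/k$, the first coordinates lie in an interval of diameter at most $8DT+p/(8D)\le p/D-1$.
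\end{example}

The next lemma is a variant of \cite[Lemma 2.3]{LZ} for long windows.

\begin{lemma}\label{lem:weil}
Let $t=\chi\circ f$ be admissible and let $B$ be narrow. For $b\in B$, put $Y_b=t(x+b)$ if this is nonzero, and $Y_b=1$ otherwise. Then $(Y_b)_{b\in B}\in\mu_d^B$ is $3D|B|q^{-1/2}$-biased.
\end{lemma}

\begin{proof}
Take integers $0\le n_b<d$, not all zero, and let $g=\prod_bf(X+b)^{n_b}$. Put $k=\gcd(d,(n_b)_b)$ and let $r$ be a prime dividing $d/k$. Some $n_b/k$ is prime to $r$. By admissibility, so is $\operatorname{ord}_\alpha f$ for some $\alpha\in\overline\F_q$. Writing $o(y)=\operatorname{ord}_{\alpha+y}f$ for $y\in\F_q$, we have
\[k^{-1}\operatorname{ord}_{\alpha+y}g=\sum_{b\in B}(n_b/k)\,o(y+b).\]
The support of $o$ has at most $D$ points, so each of its coordinate projections lies in an interval of diameter at most $p-p/D$. Those of $-B$ lie in intervals of diameter at most $p/D-1$. The convolution can therefore be computed in $\Z^e$ without wrapping around. As $\F_r[\Z^e]$ is an integral domain, the convolution is nonzero modulo $r$.

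Hence $g$ has a zero or pole of order not divisible by $d$. Weil's bound \cite[Theorem 11.23]{IK} gives $|\sum_x\chi(g(x))|\le D|B|\sqrt q$. Finally, $\prod_bY_b^{n_b}=\chi(g(x))$ for all but $D|B|$ values of $x$.
\end{proof}

\subsection{Mixing functions}

\begin{definition}\label{def:mixing}
Fix constants $\alpha,c_0,D>0$. Let $\F_\lf$ be a residue field with $N$ elements. A function $t:\F_q\to\F_\lf$ is \emph{mixing} if there are a probability measure $\nu$ on $\F_\lf$ and a set $\Sigma\subset\F_q$ with $|\Sigma|\le D$ such that:
\begin{enumerate}
\item[(M1)] $|\widehat\nu(\psi)|\le N^{-\alpha}$ for every nontrivial additive character $\psi$;
\item[(M2)] for every narrow $B$ with $|B|\le c_0\log q/\log N$ and all $a_b\in\F_\lf$,
\[P\big(x+b\notin\Sigma\text{ and }t(x+b)=a_b\text{ for all }b\in B\big)\le2\prod_{b\in B}\nu(a_b).\]
\end{enumerate}
\end{definition}

\begin{example}[Characters of large order]
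Let $t$ be the reduction of an admissible $\chi\circ f$ modulo $\lf\nmid d$, and let $\nu$ be uniform on $\mu_d(\F_\lf)$. As $d<N$, Lemma \ref{lem:weil} and Fourier inversion give (M2) for $c_0$ small.

Suppose, as in \cite{PG}, that $d>N^\delta$ and that $d/(d,|F^\times|)\ge N^\delta$ for every proper subfield $F$ of $\F_\lf$. Then $\widehat\nu(\psi)\ll N^{-\alpha(\delta)}$ by Bourgain and Chang \cite{BC}.
\end{example}

\begin{example}[Classical monodromy]
Let $t$ belong to a coherent family with monodromy group $G=\mathrm{SL}_r(\F_\lf)$ or $\mathrm{Sp}_r(\F_\lf)$, in the sense of \cite[\S3.3]{PG}. This covers the hyperelliptic families considered there, and hyper-Kloosterman sums at the ideals where the monodromy is as large as possible \cite{PGmon}. Let $\nu$ be the law of the trace on $G$, and let $\Sigma$ be the set of singularities.

By \cite[\S3.4]{PG}, the Frobenius classes at the points $x+b\notin\Sigma$ are distributed like those of independent uniform elements of $G$, with relative error $\ll|B|N^{O(|B|)}q^{-1/2}$. This gives (M2). By \cite[\S5.3]{PG}, which rests on Kim's evaluation of Gaussian sums, $\widehat\nu(\psi)\ll N^{-\alpha}$ for some $\alpha>0$.
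\end{example}

In both examples $|\widehat\nu(\psi)|<1$, since the differences of elements of the support generate $\F_\lf$. The implied constant can thus be absorbed by decreasing $\alpha$, which gives (M1).

\section{Probabilistic model}\label{sec:model}

In Sections \ref{sec:model}--\ref{sec:all}, we work in the setting of Theorem \ref{thm:all}, with $A=\Z[\zeta_d]/\mf$ and with $S$ the reduction of $S_t$ or $S_{t,L}$. Put
\[\rho=\frac{7000\Lambda^2}{\log p},\qquad T=\lceil N^4\log p\rceil.\]
Since $\Delta\le2$, we may assume that $\rho\le1/2$ and that $p$ is large in terms of $D$. In Theorem \ref{thm:each}, this follows from the hypothesis. Then $1\le\Lambda\le\sqrt{\log p}$ and $T\le\ee^{4\Lambda}$.

\subsection{Model}

Let $\Gamma_0$ be the image of $\mu_d$ in $A^\times$. We define a group $\Gamma$, a map $\tau:\Gamma\to A$ and variables $Y_1,\dots,Y_T\in\Gamma$ as follows, replacing zero values of $t$ by $1$.
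\begin{itemize}
\item For $S_t$, let $\Gamma=\Gamma_0$, $\tau(y)=y$ and $Y_h=t(x+h)$.
\item For $S_{t,L}$, let $\Gamma=\Gamma_0^2$, $\tau(y,y')=y-y'$ and $Y_h=(t(x+L+h),t(x+h))$.
\end{itemize}
In both cases $|\Gamma|\le N^2$ and $\tau(\Gamma)$ generates $A$ additively. In the second case, this uses that $\mf$ is coprime to $1-\zeta_d$. By Lemma \ref{lem:weil} and Example \ref{ex:narrow}, the vector $Y=(Y_h)\in\Gamma^T$ is $p^{-1/4}$-biased.

Let $\nu$ be the image under $\tau$ of the uniform measure on $\Gamma$, and put
\[Q=(1-\rho)\delta_0+\rho\nu,\qquad R=\nu*Q.\]
Let $W_1,\dots,W_T$ have law $Q$ and be independent of each other and of $x$. We define
\[Z_h=\tau(Y_h)+W_h,\qquad X_h=S(x+h)+W_1+\dots+W_h.\]
Since $x+h$ is uniform, $X_h$ has law exactly $\Phi_h:=\Phi*Q^{*h}$. Outside an event of probability $O(T/p)$, which is at most $\ee^{-20\Lambda}$, we have
\begin{equation}\label{eq:incr}
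X_h-X_{h-1}=Z_h\qquad(1\le h\le T).
\end{equation}
In the \emph{model}, $Y$ is replaced by a uniform element of $\Gamma^T$. The $Z_h$ are then independent with law $R$.

\subsection{Accuracy of the model}

An \emph{automaton of width $w$} reads letters $z_1,\dots,z_T\in\operatorname{supp}R$ in this order. It has at most $w$ states, a fixed initial state, and deterministic transitions which may depend on the time. It accepts or rejects according to its final state.

\begin{theorem}\label{thm:model}
For an automaton of width $w\le\ee^{10\Lambda}$, the probability of accepting $(Z_1,\dots,Z_T)$ differs from its value in the model by at most $\ee^{-20\Lambda}$.
\end{theorem}

For $g:A\to\R$, write $Rg(a)=\sum_zR(z)g(a+z)$. Given $g_1,\dots,g_T:A\to\R$, put
\[\xi_h=g_h(X_h)-Rg_h(X_{h-1}),\qquad v_h(a)=\sum_zR(z)\big(g_h(a+z)-Rg_h(a)\big)^2.\]

\begin{corollary}\label{cor:model}
Assume that $|g_h(a+z)-Rg_h(a)|\le1$ for all $h$, all $a\in A$ and all $z\in\operatorname{supp}R$. Then, for $y\ge0$,
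\[P\Big(\sum_{h=1}^T\big(\xi_h-v_h(X_{h-1})\big)>y+1\Big)\le N\ee^{-y}+2\ee^{-19\Lambda}.\]
\end{corollary}

\section{Proof of Theorem \ref{thm:model} and Corollary \ref{cor:model}}\label{sec:accuracy}

\subsection{The effect of the extra steps}

Define $\mathcal K:L^2(A,R)\to L^2(\Gamma)$ by $\mathcal Kg(y)=\E g(\tau(y)+W_1)$, where $\Gamma$ carries the uniform measure. This operator preserves constants and means.

\begin{lemma}\label{lem:contract}
If $g$ has mean zero, then $\|\mathcal Kg\|^2\le(1-\rho/2)\|g\|^2$.
\end{lemma}

\begin{proof}
Let $U,U'$ be independent with law $\nu$. Put $a=\|g(U)\|_2$ and $b=\|g(U+U')\|_2$, so that $\|g\|^2=(1-\rho)a^2+\rho b^2$. The centered conditional expectations of $g(U+U')$ given $U$ and given $U'$ are projections onto orthogonal subspaces, and they have the same norm. This norm is therefore at most $b/\sqrt2$ (compare \cite{DKS}). As $\mathcal Kg$ has mean zero, the triangle inequality for standard deviations gives
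\[\|\mathcal Kg\|\le(1-\rho)a+\rho b/\sqrt2\le(1-\rho+\rho/2)^{1/2}\|g\|.\qedhere\]
\end{proof}

The \emph{weight} of a character of $\Gamma^i$ is its number of nontrivial coordinates. For $F:(\operatorname{supp}R)^i\to\{0,1\}$, put $\widetilde F=\mathcal K^{\otimes i}F$, which takes values in $[0,1]$. Split each tensor factor into constants and functions of mean zero. Then Lemma \ref{lem:contract} shows that the part of weight $k$ of the Fourier expansion of $\widetilde F$ has squared norm at most $(1-\rho/2)^k$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $k=\lfloor\log p/(24\Lambda)\rfloor\ge\log p/(48\Lambda)$. There are at most $(T|\Gamma|)^k$ characters of weight at most $k$. Since $\ee T|\Gamma|\le\ee^{6\Lambda}$, we have
\begin{equation}\label{eq:k}
p^{-1/4}(T|\Gamma|)^k\le\ee^{-k}.
\end{equation}
Let $F$ be the indicator of acceptance. We must compare $\E\widetilde F(Y)$ with the constant Fourier coefficient of $\widetilde F$.

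Let $F_{i,s}(z_1,\dots,z_i)$ indicate that the state at time $i$ is $s$. Let $G_{i,s}(z_{i+1},\dots,z_T)$ indicate acceptance from that state. For each $i$ we have $\widetilde F=\sum_s\widetilde F_{i,s}\widetilde G_{i,s}$. Following \cite{FK}, we sort the characters of weight at least $k$ by the position $i$ of their $k$th nontrivial coordinate. This gives
\[\widetilde F=\widetilde F^{<k}+\sum_{i=1}^T\sum_sH_{i,s}\widetilde G_{i,s}.\]
Here $\widetilde F^{<k}$ is the part of weight less than $k$, and $H_{i,s}$ is the part of $\widetilde F_{i,s}$ on the characters of weight $k$ with nontrivial $i$th coordinate.

By \eqref{eq:k}, the nonconstant terms of $\widetilde F^{<k}$ contribute at most $\ee^{-k}$. By Cauchy--Schwarz, the absolute values of the Fourier coefficients of $H_{i,s}$ sum to at most $(T|\Gamma|)^{k/2}\|H_{i,s}\|$. Expanding the square, we get
\[\E|H_{i,s}(Y)|^2\le\big(1+p^{-1/4}(T|\Gamma|)^k\big)\|H_{i,s}\|^2\le2\ee^{-\rho k/2}.\]
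Since $|\widetilde G_{i,s}|\le1$, the total error is at most $\ee^{-k}+\sqrt2\,Tw\ee^{-\rho k/4}$. This is at most $\ee^{-20\Lambda}$, because $Tw\le\ee^{14\Lambda}$ and $\rho k/4\ge36\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
For $z\in\operatorname{supp}R$, the number $g_h(a+z)-Rg_h(a)-v_h(a)$ lies in $[-2,1]$. Let $c_h(a,z)$ be this number rounded down to a multiple of $1/T$. As $\ee^u\le1+u+u^2$ for $|u|\le1$,
\[\sum_zR(z)\ee^{c_h(a,z)}\le(1+v_h(a))\ee^{-v_h(a)}\le1.\]
For fixed $a\in A$, put $G_a=\sum_hc_h(a+Z_1+\dots+Z_{h-1},Z_h)$. In the model, $\E\ee^{G_a}\le1$, so that $P(G_a>y)\le\ee^{-y}$.

The event $G_a>y$ is decided by an automaton which stores the current position and the running total. Its width is $N(3T^2+1)\le\ee^{10\Lambda}$. By Theorem \ref{thm:model}, the event has actual probability at most $\ee^{-y}+\ee^{-20\Lambda}$.

When \eqref{eq:incr} holds, the sum in the statement is at most $G_{X_0}+1$. A union bound over $a$ finishes the proof.
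\end{proof}

\section{Computations in the model}\label{sec:comp}

We write $\langle g,\Phi\rangle=\sum_ag(a)\Phi(a)$. The first two formulas below use only the individual laws of the $X_h$.

\begin{lemma}\label{lem:comp}
For any functions $g_h:A\to\R$,
\begin{align}
\E\xi_h&=\langle g_h,\Phi_h-\Phi_h*\nu\rangle=\rho^{-1}\langle g_h,\Phi_h-\Phi_{h+1}\rangle,\label{eq:mean}\\
\E v_h(X_{h-1})&\le4\sum_{a,z}\Phi_h(a)\nu(z)\big(g_h(a+z)-g_h(a)\big)^2.\label{eq:var}
\end{align}
Moreover,
\begin{equation}\label{eq:mix}
\sum_{\psi\ne1}|\widehat Q(\psi)|^{2T}\le\frac1{\log p}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:mean} follows from $\Phi_{h-1}*R=\Phi_h*\nu$ and $\Phi_{h+1}=(1-\rho)\Phi_h+\rho\Phi_h*\nu$.

For \eqref{eq:var}, call the double sum $\mathcal V$. Let $a,W,U$ be independent with laws $\Phi_{h-1},Q,\nu$. The left side is at most $\E(g_h(a+W+U)-g_h(a))^2$, hence at most
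\[2\E\big(g_h(a+W+U)-g_h(a+W)\big)^2+2\E\big(g_h(a+W)-g_h(a)\big)^2.\]
The first term equals $2\mathcal V$. The second is at most $2\mathcal V$, because $\rho\Phi_{h-1}\le(1-\rho)\Phi_{h-1}\le\Phi_h$.

Finally, let $\psi\ne1$. As $\tau(\Gamma)$ generates $A$,
\[1-\operatorname{Re}\widehat\nu(\psi)\ge|\Gamma|^{-1}(1-\cos(2\pi/N))\ge8/N^4.\]
Therefore $|\widehat Q(\psi)|^2\le1-2\rho(1-\rho)(1-\operatorname{Re}\widehat\nu(\psi))\le\exp(-8\rho/N^4)$. This gives \eqref{eq:mix}, since $8\rho T/N^4\ge\Lambda$.
\end{proof}

The convex function $\phi(u)=1/(1+u)$ provides test functions whose variance is controlled by their mean.

\begin{lemma}\label{lem:phi}
Let $\Psi$ be a probability measure on $A$, let $g=\phi'(N\Psi)$, and put $\mathcal D(\Psi)=\langle g,\Psi-\Psi*\nu\rangle$. Then
\[\sum_{a,z}\Psi(a)\nu(z)\big(g(a+z)-g(a)\big)^2\le4\mathcal D(\Psi).\]
\end{lemma}

\begin{proof}
Take $a$ uniform and $z$ independent with law $\nu$. The variables $u=N\Psi(a)$ and $u'=N\Psi(a+z)$ have the same law. Hence
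\begin{align*}
\mathcal D(\Psi)=\E\big[u(\phi'(u)-\phi'(u'))\big]&=\E\big[\phi(u)-\phi(u')-\phi'(u')(u-u')\big]\\
&=\E\frac{(u-u')^2}{(1+u)(1+u')^2}.
\end{align*}
The sum in the statement is $\E[u(\phi'(u)-\phi'(u'))^2]$. It remains to note that
\[|\phi'(u)-\phi'(u')|\le\frac{2|u-u'|}{(1+u)(1+u')}.\qedhere\]
\end{proof}

\section{Equidistribution modulo every ideal}\label{sec:all}

\subsection{Total variation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $g_h=\phi'(N\Phi_h)/32$, which has values in $[-1/32,0]$. Let $G=\sum_h(\xi_h-v_h(X_{h-1}))$. By Lemmas \ref{lem:comp} and \ref{lem:phi},
\[\E G\ge\Big(\frac1{32}-\frac{16}{32^2}\Big)\sum_{h=1}^T\mathcal D(\Phi_h)=\frac1{64}\sum_{h=1}^T\mathcal D(\Phi_h).\]
We always have $G\le T$, so integrating Corollary \ref{cor:model} gives $\E G\le\log N+3$. As $\mathcal D(\Phi_0)\le1$, we obtain
\[\sum_{h=0}^T\mathcal D(\Phi_h)\ll\log N.\]

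Let $\Delta_h$ be the value of $\Delta$ for the law $\Phi_h$. The identity $(u-1)^2/(u+1)=u-3+4\phi(u)$ shows that
\[\Delta_h=\frac4N\sum_a\phi(N\Phi_h(a))-2.\]
By convexity and \eqref{eq:mean},
\[\Delta_h-\Delta_{h+1}\le4\langle\phi'(N\Phi_h),\Phi_h-\Phi_{h+1}\rangle=4\rho\mathcal D(\Phi_h).\]
By Parseval's identity and \eqref{eq:mix},
\[\Delta_{T+1}\le N\sum_a(\Phi_{T+1}(a)-1/N)^2\le1/\log p.\]
Summing over $0\le h\le T$ gives $\Delta_0\ll\rho\log N$, which is the claim.
\end{proof}

\subsection{Individual residue classes}

\begin{proof}[Proof of Theorem \ref{thm:each}]
Here $A=\Z/m$ and $\nu=(\delta_1+\delta_{-1})/2$. Taking $c$ small, we may assume that $\rho\Lambda^7$ is smaller than any given absolute constant. Put $U=m\max_b\Phi(b)\ge1$, so that $\Phi_h\le U/m$ for all $h$.

Fix $a$, and take $g_h(b)=(Q^{*h}+Q^{*(h+1)})(a-b)$. By \eqref{eq:mean}, we have $\rho\E\xi_h=\Phi_{2h}(a)-\Phi_{2h+2}(a)$. Also $|\Phi(a)-\Phi_2(a)|\le2\rho U/m$, and \eqref{eq:mix} gives $|m\Phi_{2T+2}(a)-1|\le1/\log p$. Thus
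\begin{equation}\label{eq:tele}
m\Phi(a)-1=m\rho\sum_{h=1}^T\E\xi_h+O(\rho U).
\end{equation}
Since $\widehat Q(j)=1-2\rho\sin^2(\pi j/m)\in[0,1]$, Parseval's identity gives
\begin{equation}\label{eq:grad}
\sum_b(g_h(b+1)-g_h(b))^2\ll\frac1m\sum_{|j|\le m/2}\frac{j^2}{m^2}\ee^{-16\rho hj^2/m^2}\ll(1+\rho h)^{-3/2}.
\end{equation}

We split $[1,T]$ into the $O(\Lambda)$ ranges $s\le1+\rho h<2s$, with $s=1,2,4,\dots$. Fix one range, and let $\Xi=\sum\xi_h$ and $V=\sum v_h(X_{h-1})$ be the sums over it. By \eqref{eq:var} and \eqref{eq:grad},
\[\E V\ll\frac U{m\rho\sqrt s}.\]
Put $\beta=s^{1/2}(\rho\Lambda^3)^{1/4}$. By \eqref{eq:grad}, we have $|g_h(b+z)-Rg_h(b)|\ll s^{-3/4}$ for $z\in\operatorname{supp}R$. So Corollary \ref{cor:model} applies to the functions $\pm\beta g_h$, extended by zero for $h$ outside the range. With $y=20\Lambda$, it shows that
\begin{equation}\label{eq:Xi}
|\Xi|\le\beta V+21\Lambda/\beta
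\end{equation}
outside an event of probability $O(\ee^{-19\Lambda})$.

Next we show that only starting points near $a$ matter. Put $r=20(s\Lambda/\rho)^{1/2}$. In the model, by Hoeffding's inequality, all the sums $Z_1+\dots+Z_h$ with $h\le\min(T,2s/\rho)$ lie within distance $r$ of $0$ in $\Z/m$, except with probability $O(\ee^{-20\Lambda})$. This event is decided by an automaton of width $m+1$, so the same holds for the actual $Z_h$.

Hoeffding's inequality also gives $g_h(b)\le\ee^{-20\Lambda}$ for $h$ in our range and $b$ at distance at least $r$ from $a$. So, outside an event of probability $O(\ee^{-20\Lambda})$, we have $|\Xi|\le T\ee^{-20\Lambda}$ unless $X_0$ is within distance $3r$ of $a$. The latter event has probability at most $7rU/m$.

Combining this with \eqref{eq:Xi} and the trivial bound $|\Xi|\le2T$, we obtain
\[\E|\Xi|\ll\beta\,\E V+\frac\Lambda\beta\cdot\frac{rU}m+\ee^{-15\Lambda}\ll\frac Um\Big(\frac\Lambda\rho\Big)^{3/4}.\]
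Summing over the ranges in \eqref{eq:tele} gives $|m\Phi(a)-1|\ll U(\rho\Lambda^7)^{1/4}$ for every $a$. At a point where $\Phi$ is maximal, this shows that $U\le2$. The theorem follows.
\end{proof}

\section{Equidistribution modulo almost all prime ideals}\label{sec:almost}

Now $d\in\{2,3,4,6\}$, so that $\Z[\zeta_d]$ is a lattice in $\R^n$, where $n\in\{1,2\}$ and $\R^2=\mathbb C$. For $Y=(Y_0,\dots,Y_{H-1})\in\mu_d^H$, put $\sigma(h)=\sum_{i<h}Y_i$. We write $\E_0$ for the expectation when $Y$ is uniform.

\subsection{Level sets}

\begin{proposition}\label{prop:level}
For every $\eta\in(0,1)$ there are integers $K,C\ge2$ with the following property. If $H=K^J$ and $Y$ is $H^{-C}$-biased, there is a set $\mathcal G\subset\{0,\dots,H-1\}$, depending on $Y$, such that:
\begin{enumerate}
\item $\E(1-|\mathcal G|/H)\ll_\eta\exp(-\sqrt J/2)$;
\item $|\sigma(h)|\le H^{1/2+\eta}$ for all $h\in\mathcal G$;
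\item $\sigma$ takes each value at most $H^{1-n/2+\eta}$ times on $\mathcal G$.
\end{enumerate}
\end{proposition}

A \emph{block of level $j$} is an interval of integers $I=[iK^j,(i+1)K^j)\subset[0,H)$. We put $\sigma(I)=\sigma(iK^j)$. Each block of level $j+1$ has $K$ \emph{children} of level $j$. Given a constant $B\ge1$, we call a block $I$ of level $j<J$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $|\sigma(h)-\sigma(I)|>BK^{j/2}$ for some $h\in I$;
\item[(b)] more than $K^{1-n/2+\eta/3}$ children $I'$ of the parent of $I$ satisfy $|\sigma(I')-\sigma(I)|\le2BK^{j/2}$.
\end{enumerate}
For an interval $U$, put $Z_U=|U|^{-1/2}\sum_{i\in U}Y_i$. Khintchine's inequality gives $\E_0|Z_U|^k\le O(k)^{k/2}$.

\begin{lemma}\label{lem:major}
Given $\delta,\eta\in(0,1)$, one can choose $B$, a power of two $K\ge2^{3/\eta}$, and constants $k,C_1$ such that the following holds. For every block $I^*$ of positive level, the proportion of bad children of $I^*$ is at most a real function $\Pi_{I^*}(Y)$, where:
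\begin{itemize}
\item $\E_0\Pi_{I^*}\le\delta$;
\item $\Pi_{I^*}$ is a linear combination of monomials $Z_U^a\overline Z_U^{\,b}$ with $U\subset I^*$ and $a+b\le k$, and the absolute values of its coefficients sum to at most $C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By averaging, it suffices to majorize the indicators of (a) and (b) for one child $I$, of level $j$.

For (a), let $\mathcal U_i$ be the partition of $I$ into $2^i$ equal intervals, for $2\le2^i\le K^j$. A proper initial segment of $I$ is a disjoint union of at most one interval from each $\mathcal U_i$. By H\"older's inequality,
\[\max_{h\in I}\frac{|\sigma(h)-\sigma(I)|^4}{K^{2j}}\le\Big(\sum_i2^{-i/2}\max_{U\in\mathcal U_i}|Z_U|\Big)^4\ll\sum_i2^{-3i/2}\sum_{U\in\mathcal U_i}|Z_U|^4.\]
The coefficients on the right have bounded sum. This gives a majorant of mean $O(B^{-4})$, and we fix $B$ so that the mean is at most $\delta/2$.

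For (b), let $w$ be a large multiple of the convolution square of the indicator of the ball of radius $1/(4B)$ in $\R^n$. Then $w\ge0$ is supported in the unit ball, and
\[\mathbf 1_{|z|\le2B}\le\int w(\theta)\cos\langle\theta,z\rangle\,d\theta\qquad(z\in\R^n).\]
For $4\mid k$, the Taylor polynomial $T_k$ of degree $k$ of the cosine satisfies $\cos y\le T_k(y)\le\cos y+y^k/k!$. So $F(z)=\int w(\theta)T_k(\langle\theta,z\rangle)\,d\theta$ is a polynomial majorant of the same indicator.

Suppose that $I'$ is $m$ places away from $I$, with $1\le m<K$. Then $z=K^{-j/2}(\sigma(I')-\sigma(I))$ equals $\pm\sqrt m\,Z_U$ for an interval $U\subset I^*$ of length $mK^j$. As $\mu_d$ spans $\R^n$ affinely, there is an absolute $c'>0$ with $|\E_0\ee^{i\langle\theta,Y_0\rangle}|\le\ee^{-c'|\theta|^2}$ for $|\theta|\le1$. Hence
\[\E_0F(z)\ll_B\int_{|\theta|\le1}\ee^{-c'm|\theta|^2}d\theta+\frac{O(kK)^{k/2}}{k!}\ll m^{-n/2},\]
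provided that $k$ is large enough in terms of $K$.

We sum over $I'\ne I$, add $1$ for $I'=I$, and divide by $K^{1-n/2+\eta/3}$. Since $n\le2$, this gives a majorant for (b) of mean $O_B(K^{-\eta/3}\log K)$. We fix $K$ so that this is at most $\delta/2$, and then we fix $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Define $\delta$ by $(2\delta)^{\eta/4}=1/4$. Apply Lemma \ref{lem:major} and put $C=k+1$. We may assume that $J$ is large, since otherwise $\mathcal G=\varnothing$ will do. Let $r=\lceil\sqrt J\rceil$.

\emph{Step 1: bad blocks rarely cluster.} Call a block of level $j+r$ \emph{irregular} if more than a proportion $2\delta$ of its descendants of level $j$ are bad. This proportion is at most the average $\Pi$ of $\Pi_{I^*}$ over its $K^{r-1}$ descendants $I^*$ of level $j+1$.

For uniform $Y$, these $\Pi_{I^*}$ are independent and have bounded second moments, so $\Pi$ has variance $O_\eta(K^{-r})$. The absolute values of the Fourier coefficients of $\Pi$ on $\mu_d^H$ sum to at most $C_1H^{k/2}$. For the given $Y$, it follows that
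\[\E(\Pi-\E_0\Pi)^2\ll_\eta K^{-r}+H^{k-C}\ll K^{-r}.\]
By Chebyshev's inequality, each block is irregular with probability $O_\eta(K^{-r})$. The expected proportion of $h$ lying in some irregular block is thus $O_\eta(JK^{-r})$.

\emph{Step 2: most points have few bad levels.} Fix $Y$, take $h$ uniform, and let $I_j$ be the block of level $j$ containing $h$. For $0\le j\le J-r$, let $E_j$ be the event that $I_j$ is bad and $I_{j+r}$ is not irregular. Then $P(E_j\mid I_{j+r})\le2\delta$, and $I_{j+r}$ determines $E_{j+r},E_{j+2r},\dots$.

In a given class modulo $r$ there are at most $J/r$ such levels $j$. Let $b$ count those for which $E_j$ occurs. Successive conditioning gives $\E(2\delta)^{-b}\le2^{J/r}$, and therefore
\[P\big(b>\eta J/(4r)\big)\le2^{-J/r}.\]
So, apart from a proportion $r2^{-J/r}$ of all $h$, a point in no irregular block has at most $\eta J/4+r\le\eta J/3$ bad levels.

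Let $\mathcal G$ consist of the $h$ with at most $\eta J/3$ bad levels and with $|\sigma(h)|\le H^{1/2+\eta}$. Then (2) holds. Since $\E|\sigma(h)|^2\le2H$, the second condition removes an expected proportion $O(H^{-2\eta})$. This proves (1).

\emph{Step 3: counting.} Fix a value $a$ and a set of at most $\eta J/3$ levels; there are at most $2^J$ such sets. We count the $h$ with $\sigma(h)=a$ and with exactly these bad levels, by choosing $I_{J-1},\dots,I_0$ in turn.

At a bad level there are at most $K$ choices. At any other level $j$, the block $I_j$ is not bad, so $|\sigma(I_j)-a|\le BK^{j/2}$. Any two candidates then have values within $2BK^{j/2}$ of each other. As (b) fails for them, there are at most $K^{1-n/2+\eta/3}$ candidates. The total is at most
\[2^JK^{\eta J/3}K^{(1-n/2+\eta/3)J}\le H^{1-n/2+\eta}.\qedhere\]
\end{proof}

\subsection{Application of the large sieve}

We use the large sieve in $\Z$, $\Z[i]$ and $\Z[\zeta_3]$ \cite{Hux}. If $F:\Z[\zeta_d]\to\mathbb C$ is supported on $|a|\le X$, with $X\ge1$, then
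\begin{equation}\label{eq:sieve}
\sum_{|\F_\lf|\le M}\ \sum_{1\ne\psi\in\widehat\F_\lf}|\widehat F(\psi)|^2\ll(X^n+M^2)\sum_a|F(a)|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
We may assume that $M$ is large. We may also assume that $M\le p$, since otherwise all the ideals may be exceptions. Put $\eta=\varepsilon/20$ and take $K,C$ from Proposition \ref{prop:level}. Let $H=K^J$ be the largest power of $K$ with
\[H\le\min(M^{4/n},pM^{-\eta}).\]
Then $J\gg_\varepsilon\log M$, and $\{\omega_1,\dots,H\omega_1\}$ is narrow. Let $Y_i=t(x+(i+1)\omega_1)$, with zeros replaced by $1$. By Lemma \ref{lem:weil}, the vector $Y$ is $H^{-C}$-biased if $c$ is small enough.

Put $F_x(a)=|\{h\in\mathcal G:\sigma(h)=a\}|/H$. This function is supported on $|a|\le H^{1/2+\eta}$, and $\sum_aF_x(a)^2\le H^{-n/2+\eta}$. Let
\[\beta_\lf=\E\sum_{1\ne\psi\in\widehat\F_\lf}|\widehat F_x(\psi)|^2.\]
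By \eqref{eq:sieve},
\[\sum_{|\F_\lf|\le M}\beta_\lf\ll H^{3\eta}(1+M^2H^{-n/2})\ll_\varepsilon M^{13\eta}(1+M^2p^{-n/2}).\]
Hence $\beta_\lf\le M^{-\eta}$ outside a set of ideals of the permitted size.

For all but a proportion $O(H/p)=O(M^{-\eta})$ of the $x$, we have $S_t(x+h\omega_1)=S_t(x)+\sigma(h)$ for $0\le h<H$. Fix such an $x$ and take $h$ uniform. The law of $S_t(x+h\omega_1)$ is then a translate of $F_x$ plus a positive measure of mass $1-|\mathcal G|/H$. By Cauchy--Schwarz and Parseval, its reduction modulo $\lf$ is at $\ell^1$-distance at most
\[\Big(\sum_{\psi\ne1}|\widehat F_x(\psi)|^2\Big)^{1/2}+2(1-|\mathcal G|/H)\]
from the uniform measure.

The average of these laws over all $x$ is the law of $S_t$. By \eqref{eq:dist},
\[\Delta(S_t\bmod\lf)\ll_\varepsilon\beta_\lf^{1/2}+\exp(-\sqrt J/2)+M^{-\eta}.\]
The theorem follows after decreasing $c$.
\end{proof}

\begin{remark}\label{rem:optimal}
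Let $e\ge4$ and $p\ge2D$. For $j\ne j'$, the average of $t(j,x')\overline{t(j',x')}$ over $x'\in\F_p^{e-1}$ is $O(p/\sqrt q)$. To see this, detect the hyperplane by additive characters and apply Weil's bound for mixed sums. The proof of Lemma \ref{lem:weil} shows that the bound applies, since sets of two elements are narrow.

Thus $\E|S_t(x)|^2\ll p$, and half of the mass of $S_t$ lies on $O(p^{n/2})$ lattice points. Equidistribution therefore fails modulo every ideal with $N/p^{n/2}\to\infty$.
\end{remark}

\section{Distribution of sums of mixing trace functions}\label{sec:mixing}

We prove Theorem \ref{thm:mixing}. Below, $c>0$ is small in terms of the constants of Definition \ref{def:mixing}. In each case we choose an integer $K$ and show that $\KL\ll(\log N)/K$. If $K=0$, the theorem follows from the trivial bound $\KL\le\log N$.

\subsection{Intervals}

\begin{proof}[Proof of parts (1) and (2)]
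Put $V=\lceil5/\alpha\rceil$. We choose $K$ and a measure $R$ as follows.
\begin{itemize}
\item For $S=S_t$, let $K=\lfloor c\min(\log q/\log N,\sqrt p)\rfloor$ and $R=\nu^{*V}$.
\item For $S=S_{t,L}$, let $K=\lfloor c\log q/\log N\rfloor$ and $R=(\nu*\check\nu)^{*V}$, where $\check\nu(a)=\nu(-a)$.
\end{itemize}
By (M1), we have $|NR(z)-1|\le N^{-4}\le1/16$ for all $z$.

Each $X_j=S(x+jV\omega_1)$, for $0\le j\le K$, has law $\Phi$. The increments of this sequence involve the shifts $i\omega_1$ with $1\le i\le KV$, and in the second case also $(L+i)\omega_1$. For $c$ small, these shifts are distinct, and (M2) applies to them by Example \ref{ex:narrow}.

Let $\Omega$ be the event that none of the shifted points lies in $\Sigma$ and, in the first case, that $x_1+KV\le p$. Its complement has probability $O(K/p)$ in the first case and $O(K/q)$ in the second. Both are $O(1/K)$.

Put $F=(1+N\Phi)/2$ and
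\[G=\sum_{j=1}^K\log\frac{F(X_j)}{RF(X_{j-1})},\qquad\text{where }RF(a)=\sum_zR(z)F(a+z).\]
We have $RF=1+g/2$, with $g(a)=\sum_z(NR(z)-1)(\Phi(a+z)-1/N)$. If $\delta=\sum_a|\Phi(a)-1/N|$, then $|g|\le\delta/16$ and $\sum_ag(a)=0$. By \eqref{eq:dist},
\[\sum_a\Phi(a)\log RF(a)\le\frac12\sum_a\Big(\Phi(a)-\frac1N\Big)g(a)\le\frac{\delta^2}{32}\le\frac{\KL}{16}.\]
Also $F\ge\sqrt{N\Phi}$, so that $\sum_a\Phi(a)\log F(a)\ge\KL/2$. Hence $\E G\ge K\cdot\KL/4$.

For a walk with a fixed starting point and independent steps of law $R$, the expression $\ee^G$ has mean $1$. Summing over the $N$ possible values of $X_0$ and using (M2), we get $\E[\mathbf 1_\Omega\ee^G]\le2N$. By Jensen's inequality,
\[\E[\mathbf 1_\Omega G]\le\log\E\exp(\mathbf 1_\Omega G)\le\log(2N+1).\]
We always have $G\le K\log(2N)$, so the complement of $\Omega$ contributes at most $O(\log N)$. Thus $K\cdot\KL\ll\log N$.
\end{proof}

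\subsection{Boxes}

\begin{proof}[Proof of part (3)]
Put
\[V=\Big\lceil\frac{\log(N\log q)}{\alpha\log N}\Big\rceil,\qquad K=\Big\lfloor c\Big(\frac{\log q}{\log(N\log q)}\Big)^{1/e}\Big\rfloor.\]
By (M1), we have $\nu^{*V}\le(1+1/\log q)/N$. Let $\Xi$ be the vector of values of $S_t^\square$ at the $(K+1)^e$ points
\[x+j_1V\omega_1+j_2\omega_2+\dots+j_e\omega_e\qquad(0\le j_i\le K).\]
These points are the corners of $K^e$ disjoint half-open cells, each with $V$ elements. For $c$ small, the union of the cells is a translate of a fixed set to which (M2) applies.

Let $\Omega$ be the event that no coordinate wraps around and no cell meets $\Sigma$. Its complement has probability $O_e(\log q/p)$. On $\Omega$, the sum of $t$ over a cell is an alternating sum of $2^e$ entries of $\Xi$. So, for every vector $\xi$,
\[P(\Omega\text{ and }\Xi=\xi)\le2\Big(\frac{1+1/\log q}N\Big)^{K^e}\le6N^{-K^e}.\]
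Since $K^e\log N\le\log q$ and $(\log q)^2\ll_ep$, the Shannon entropy of $\Xi$ is at least
\[P(\Omega)\log\big(P(\Omega)N^{K^e}/6\big)\ge K^e\log N-O_e(1).\]
Each entry of $\Xi$ has entropy $\log N-\KL$. By subadditivity,
\[(K+1)^e(\log N-\KL)\ge K^e\log N-O_e(1),\]
and therefore $\KL\ll_e(\log N)/K$.
\end{proof}

\end{document}
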